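\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\e{\mathrm{e}}
\newcommand\iu{\mathrm{i}}
\newcommand\dd{\mathrm{d}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The rate in the central limit theorem\\ for counterbalanced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At each time, a counterbalanced random walk makes either a fresh step with law $\mu$, with probability $p$, or the opposite of a uniformly chosen earlier step. Bertoin proved that it is asymptotically normal when $\mu$ has a finite second moment. Under this sole assumption, and for every $p\in(0,1)$, we give matching upper and lower bounds for the Kolmogorov distance to the Gaussian limit, up to an additive term of order $n^{-1/2}$ in general and $1/n$ under Cram\'er's condition. We deduce necessary and sufficient conditions for the rate $n^{-1/2}$, with transitions at $p=1/4$ and $p=1/3$. We also obtain a Berry--Esseen inequality of optimal order, and an Edgeworth expansion with a term of order $n^{-2p}$. The proofs rest on an integral formula for multiplicative functionals of Simon's genealogical forest.

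\medskip\noindent
\textbf{Keywords:} Reinforcement, random walk, random recursive tree, Berry--Esseen inequality, Edgeworth expansion.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 60F05; 60G50; 05C05; 05A16.
\end{abstract}

\section{Introduction}

The aim of this work is to find the speed at which a random walk with counterbalanced steps approaches its Gaussian limit. We begin with the model and with what is known about it.

The elephant random walk of Sch\"utz and Trimper \cite{SchTr} has steps $\pm1$, each of which copies or reverses an earlier one. Building on an observation of K\"ursten \cite{Kur}, Bertoin \cite{Ber} extended the regime where reversals prevail to arbitrary step distributions. Fix $p\in(0,1)$ and put $q=1-p$. Take independent variables $X,X_1,X_2,\ldots$ with law $\mu$, Bernoulli variables $\varepsilon_2,\varepsilon_3,\ldots$ with parameter $p$, and variables $v(n)$ uniform on $\{1,\ldots,n-1\}$, all mutually independent. With $\varepsilon_1=1$, set
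$$\check X_n=\begin{cases}X_n&\text{if }\varepsilon_n=1,\\ -\check X_{v(n)}&\text{if }\varepsilon_n=0,\end{cases}
\qquad \check S(n)=\check X_1+\cdots+\check X_n.$$
We write $m_k=\EE(X^k)$. We assume throughout that $0<m_2<\infty$ and, by scaling, that $m_2=1$. Let $\Phi$ be the standard normal distribution function, and
$$b=\frac{pm_1}{2-p},\qquad \sigma^2=\frac{1-b^2}{3-2p},\qquad F_n(x)=\PP\left(\frac{\check S(n)-bn}{\sigma\sqrt n}\le x\right).$$
The main result of \cite{Ber}, Theorem 1.2 there, states that
$$D_n=\sup_{x\in\RR}|F_n(x)-\Phi(x)|$$
tends to $0$.

This theorem has since received functional \cite{BR} and almost sure \cite{HZ} versions, and has been extended to steps with infinite variance \cite{HD}. The best estimate of $D_n$ that we know is due to Hu \cite{Hu}: if $\EE|X|^3<\infty$, then
\begin{equation}\label{E:Hu}
D_n=\begin{cases}O(n^{-1/2})&\text{for }p>1/3,\\ O(n^{-1/2}\log n)&\text{for }p=1/3,\\ O(n^{-3p/2})&\text{for }p<1/3.\end{cases}
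\end{equation}
These are upper bounds only, although Hu gives a heuristic reason why the rate $n^{-1/2}$ should fail for small $p$. It does not fail for the elephant random walk, that is, for Rademacher steps; see Dedecker \textit{et al.} \cite{DFHM}, and Murahara and Tokumitsu \cite{MT} for optimal rates and Edgeworth expansions in that model.

Our first result removes the logarithm in \eqref{E:Hu}, makes the dependence on $\mu$ explicit, and shows that the resulting inequality has the right order.

\begin{proposition}\label{P}
Let $\gamma=\min(1/2,3p/2)$. There is a constant $C$ depending only on $p$ such that, for all $\mu$ and $n\ge1$,
$$D_n\le C\,\EE(|X|^3)\,n^{-\gamma}.$$
Conversely, $\liminf_{n\to\infty}n^{\gamma}\sup_\mu D_n>0$, where the supremum runs over the laws with $m_2=1$ and $\EE|X|^3\le2$.
\end{proposition}

Our main purpose is to determine the order of $D_n$ for each individual law $\mu$, with no moment beyond the second. Put
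$$\psi(x)=\min(x,x^2),\qquad Y=|X^2-1|,\qquad m_{3,n}=\EE(X^3;|X|\le\sqrt n),$$
and then
\begin{gather*}
\delta_n=\frac1n+\sum_{j=1}^n\EE\,\psi\left(\frac{Y}{n^pj^{1-p}}\right),\qquad
\kappa_n=\frac{p\,m_{3,n}}{2-p}-b-\frac{2pb\sigma^2}{4-3p},\\
\rho_n=\delta_n+\frac{|\kappa_n|}{\sqrt n}+\frac{|m_1|}{n^{3/2-p}}.
\end{gather*}
We call $\mu$ \emph{arithmetic} if it is carried by $x_0\ZZ$ for some $x_0>0$. \emph{Cram\'er's condition} is $\limsup_{t\to\infty}|\EE\e^{\iu tX}|<1$. The notation $x_n\asymp y_n$ means that $x_n/y_n$ stays between two positive constants, which may depend on $p$ and $\mu$, for all large $n$.

\begin{theorem}\label{T}
For every $p\in(0,1)$ and every law $\mu$ with $m_2=1$,
$$D_n+n^{-1/2}\asymp\rho_n+n^{-1/2}.$$
More precisely, one always has $\rho_n=O(D_n+1/n)$, and:
\begin{enumerate}
\item if $\mu$ is arithmetic, then $D_n\asymp\rho_n+n^{-1/2}$;
\item if $\mu$ is not arithmetic, then $D_n=O(\rho_n)+o(n^{-1/2})$;
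\item under Cram\'er's condition, $D_n+1/n\asymp\rho_n$.
\end{enumerate}
\end{theorem}

This is the counterpart of the two-sided estimates of Rozovskii \cite{Roz} and Hall \cite{Hall} for sums of i.i.d. variables. The rate is easy to evaluate. If $m_4<\infty$ and $|X|$ is not constant, then $\EE\psi(xY)\asymp x^2$ as $x\to0$, so $\delta_n$ has order $n^{-2p}$, $n^{-1}\log n$ or $n^{-1}$ according as $p<1/2$, $p=1/2$ or $p>1/2$. If $\PP(|X|>x)\asymp x^{-\alpha}$ with $2<\alpha<4$, then $\delta_n\asymp n^{-\alpha p/2}\sum_{j\le n}j^{-\alpha q/2}$.

As in the i.i.d. theory, the additive terms leave two situations where the theorem only gives bounds. One is when $\mu$ is not arithmetic, Cram\'er's condition fails, and $\liminf\sqrt n\rho_n=0$; for i.i.d. sums the rate then depends on Diophantine properties of $\mu$ \cite{Bob}. The other is when Cram\'er's condition holds and simultaneously $p>1/2$, $m_4<\infty$ and $m_1=m_3=0$; we then get $D_n=O(1/n)$. In all other cases, Theorem \ref{T} gives the exact order of $D_n$.

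In particular, we can tell exactly when the classical rate holds.

\begin{corollary}\label{C}
One has $D_n=O(n^{-1/2})$ if and only if:
\begin{enumerate}
\item for $p<1/4$: $|X|$ is a.s. constant;
\item for $p=1/4$: $m_4<\infty$;
\item for $1/4<p<1/3$: $x^{1/p}\,\PP(|X|>x)$ is bounded in $x\ge1$;
\item for $p=1/3$: $\EE(|X|^3;x<|X|\le x^3)$ and $\EE(X^3;|X|\le x)$ are bounded in $x\geq1$;
\item for $p>1/3$: $x^3\,\PP(|X|>x)$ and $\EE(X^3;|X|\le x)$ are bounded in $x\geq 1$.
\end{enumerate}
\end{corollary}

The conditions in (v) are those of Ibragimov \cite{Ibr} for ordinary random walks. For $p<1/4$, on the other hand, the classical rate fails even when $\mu$ is Gaussian or uniform. So although $\check S$ is diffusive for every $p$, its error term has phase transitions.

The form of $\delta_n$ can be explained informally. A fresh step $X_j$ has been used about $(n/j)^q$ times by time $n$, with signs that nearly cancel. It therefore contributes an almost Gaussian term with variance about $X_j^2(n/j)^q/3$. Thus $\check S(n)/\sqrt n$ is close to a Gaussian variable with a random variance, which $X_j$ perturbs by an amount proportional to $(X_j^2-1)/(n^pj^q)$. These perturbations are centered, and $\psi$ measures what remains after averaging. The two other terms of $\rho_n$ account for skewness and bias.

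As in \cite{Ber}, we work with the genealogical forest of Simon's algorithm \cite{Simon}. We express the characteristic function of $\check S(n)$ as a contour integral, and compare it with the case where all trees have weight $1$. The use of differential equations for increasing trees and of Hankel contours is borrowed from analytic combinatorics, see \cite{BFS,FS} and Hwang's quasi-powers \cite{Hwang}. Here the weights of arbitrarily large trees are perturbed, so we need an estimate that is uniform over a ball of holomorphic functions.

Section 2 deals with a single tree, and Section 3 with the whole forest. The results above are proved in Section 4. In Section 5 we obtain an Edgeworth expansion when $m_4<\infty$, and the limit of $n^{2p}D_n$ for $p<1/4$. Unless otherwise stated, $c$, $C$ and the constants implicit in $O(\cdot)$ depend only on $p$ from now on.

\section{Warm-up: a single tree}

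Let $\TT_k$ be the random recursive tree on $\{1,\ldots,k\}$, with edges $(v(j),j)$ and root $1$. Let $\Delta_k$ be its number of vertices at even height minus its number of vertices at odd height. We take the following from \cite[Section 2]{Ber}. One has $\Delta_1=1$, and for $k\ge2$ the variable $\Delta_k$ is symmetric and
\begin{equation}\label{E:tanny}
\Delta_k\overset{(\mathrm d)}{=}k-2\lceil U_1+\cdots+U_{k-1}\rceil,
\end{equation}
with $U_i$ i.i.d. uniform on $[0,1]$. In particular $\Delta_2=0$ and $\Delta_3=\pm1$. Moreover $\EE\Delta_k^2=k/3$ for $k\ge3$. The right-hand side of \eqref{E:tanny} is within $1$ of $\sum_{i<k}(1-2U_i)$, so $\EE\Delta_k^6\le Ck^3$.

We shall often use the elementary inequalities
$$\psi(x)\psi(y)\le\psi(xy)\le(x+x^2)\psi(y),\qquad \psi(x+y)\le4\psi(x)+4\psi(y).$$
Set $\lambda_\ell(\theta)=\sin\theta/(\theta+\ell\pi)\in[-1,1]$ for $\ell\in\ZZ$, extended by continuity to all $\theta\in\RR$. The next formula is a classical one for Eulerian numbers, see \cite{Janson}.

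\begin{lemma}\label{L:poisson}
For $k\ge2$, one has $\EE\e^{\iu\theta\Delta_k}=\sum_{\ell\in\ZZ}\lambda_\ell(\theta)^k$.
\end{lemma}

\begin{proof}
Let $\beta_k$ be the density of $U_1+\cdots+U_k$. Then $\beta_k(j)=\PP(\lceil U_1+\cdots+U_{k-1}\rceil=j)$ for $j\in\ZZ$, so the left-hand side is $\sum_j\beta_k(j)\e^{\iu\theta(k-2j)}$. The function $\beta_k(x)\e^{\iu\theta(k-2x)}$ is continuous with compact support, and its integral against $\e^{-2\pi\iu\ell x}$ is $\lambda_\ell(\theta)^k$, which is summable in $\ell$. Apply Poisson's summation formula.
\end{proof}

Taking $k=2,3$ gives $\sum\lambda_\ell^2=1$ and $\sum\lambda_\ell^3=\cos\theta$. Since $\lambda_0=1-\theta^2/6+O(\psi(\theta^2))$, we get for all real $\theta$
\begin{equation}\label{E:lambda}
\sum_{\ell\ne0}\lambda_\ell^2=\frac{\theta^2}3+O(\psi(\theta^2)),\qquad
\Big|\sum_{\ell\ne0}\lambda_\ell^3\Big|+\sum_{\ell\ne0}\lambda_\ell^4=O(\psi(\theta^2)).
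\end{equation}

With $\Delta_k$ independent of $X$, define
$$f_k(t)=\EE\e^{\iu t\Delta_kX},\qquad g_k(t)=\e^{kt^2/6}f_k(t).$$
Our lower bounds come from the fact that $g_k$ essentially exceeds $1$. Write $s(y)=\sin\sqrt y/\sqrt y$, a bounded Lipschitz function on $[0,\infty)$.

\begin{lemma}\label{L:pos}
There is a numerical constant $u_*\in(0,1]$ such that, for $k\ne2$ and $kt^2\le u_*^2$,
$$\re g_k(t)-1+\frac{t^2}3\mathbf 1_{k=1}\ge c\,\EE\psi(kt^2Y)-Ckt^4.$$
\end{lemma}

\begin{proof}
For $y,y_0\ge0$, let
$$B(y,y_0)=\cos\sqrt y-\cos\sqrt{y_0}+\tfrac12s(y_0)(y-y_0)=\tfrac12\int_{y_0}^y(s(y_0)-s(x))\,\dd x.$$
Then $|B(y,y_0)|\le C\psi(|y-y_0|)$. Next, $s'<0$ on $[0,4]$, $s\le1/2$ on $[4,\infty)$, and $s\ge\sin1>1/2$ on $[0,1]$. Hence for $y_0\le1$, the difference $s(y_0)-s(x)$ has the sign of $x-y_0$ and modulus at least $c\min(1,|x-y_0|)$. Thus $B(y,y_0)\ge c\psi(|y-y_0|)$ for $y_0\le1$.

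Put $V=\Delta_k^2/k$. As $\EE X^2=1$,
\begin{align*}
\re f_k(t)-\EE\cos(t\Delta_k)&=\EE B(kt^2VX^2,kt^2V)\\
&\ge\EE\psi(kt^2Y)\left(c\,\EE\psi(V)-C\,\EE(V^2;V>u_*^{-2})\right).
\end{align*}
We have $\EE\psi(V)\ge\EE V-1/4\ge1/12$ and $\EE(V^2;V>u_*^{-2})\le u_*^2\EE V^3\le Cu_*^2$. So the last bracket exceeds a positive constant if $u_*$ is small enough.

It remains to estimate $\e^{kt^2/6}\EE\cos(t\Delta_k)$. For $k=1$ it is $1-t^2/3+O(t^4)$. For $k\ge3$, Lemma \ref{L:poisson} and \eqref{E:lambda} show that it is $(\e^{t^2/6}\lambda_0(t))^k+O(t^4)=1+O(kt^4)$.
\end{proof}

Our upper bounds come from an analytic continuation of
$$H_t(w)=\sum_{k\ge1}(g_k(t)-1)\frac{w^k}k.$$
Fix $R\in(2^q,2)$. We systematically write $d=|1-w|$.

\begin{lemma}\label{L:H}
There is $M\ge1$, depending only on $p$, such that when $Mt^2<1$, the function $H_t$ extends holomorphically to
$$W_t=\{w:Mt^2<d<R,\ |\arg(1-w)|<3\pi/4\},$$
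and on this domain
$$H_t(w)=(g_1(t)-1)w+\frac{t^2w^2}6+O\left(\frac{t^4}d+\EE\psi\Big(\frac{t^2Y}d\Big)\right).$$
\end{lemma}

\begin{proof}
Put $\tau=t^2/6$. We claim that $|1-\lambda w|\ge cd$ for $w\in W_t$ and real $|\lambda|\le\e^\tau$. For $0\le\lambda\le1$, the condition on the argument gives $|(1-\lambda)+\lambda(1-w)|\ge c(1-\lambda+\lambda d)\ge cd/2$. For $-1\le\lambda<0$, we have $|1-\lambda w|\ge1+|\lambda|-|\lambda|d\ge2-R$. Allowing $|\lambda|\le\e^\tau$ costs at most $3(\e^\tau-1)\le t^2\le d/M$, so the claim holds for $M$ large.

For such $\lambda$, the function
$$J(\lambda)=\int_0^\lambda\frac{xw^2}{1-xw}\,\dd x$$
is holomorphic in $w\in W_t$, and equals $\sum_{k\ge2}(\lambda w)^k/k$ near $w=0$. Its derivatives in $\lambda$ satisfy $J''(\lambda)=w^2/(1-\lambda w)^2$ and $|J^{(j)}(\lambda)|\le Cd^{-j}$ for $j=1,2,3$. Moreover
$$J(\lambda)=\frac{\lambda^2w^2}2+\frac{\lambda^3w^3}3+O(\lambda^4/d).$$
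Write $\lambda_\ell=\lambda_\ell(tX)$ and $\xi=\e^\tau\lambda_0-1$. By Lemma \ref{L:poisson}, near $w=0$,
\begin{equation}\label{E:H}
H_t(w)=(g_1(t)-1)w+\EE\big(J(1+\xi)-J(1)\big)+\EE\sum_{\ell\ne0}J(\e^\tau\lambda_\ell).
\end{equation}
Since $\sum\lambda_\ell^2=1$ and $|J(\lambda)|\le C\lambda^2/d$, the right-hand side is holomorphic on $W_t$.

Let $\epsilon=t^4+\EE\psi(t^2Y)$, so that $\EE\psi(t^2X^2)\le4\epsilon$. By \eqref{E:lambda}, the last term of \eqref{E:H} is $\tau w^2+O(\epsilon/d)$. Further, $\EE\xi=\e^\tau(1-\tau+O(\epsilon))-1=O(\epsilon)$, and
\begin{equation}\label{E:xi}
\xi=\e^\tau\big(s(t^2X^2)-s(t^2)\big)+O(t^4)=O(t^2Y+t^4).
\end{equation}
Taylor's formula gives $J(1+\xi)-J(1)=\xi J'(1)+O(\psi(|\xi|/d))$. Hence the middle term of \eqref{E:H} is $O(\epsilon/d+\EE\psi(t^2Y/d))$. We conclude with the bound $\psi(x)/d\le2\psi(x/d)$, valid for $d\le2$.
\end{proof}

\section{Multiplicative functionals of Simon's forest}

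Simon's forest at time $n$ is obtained from $\TT_n$ by deleting the edges $(v(j),j)$ with $\varepsilon_j=1$. Let $\nu_k(n)$ be its number of trees of size $k$, so $\sum_kk\nu_k(n)=n$. At time $n+1$, a new tree appears with probability $p$, and a given tree of size $k$ grows with probability $qk/n$. Hence
\begin{gather*}
\EE\nu_1(n+1)=p+(1-q/n)\EE\nu_1(n),\\
\EE(\nu_1-\nu_2)(n+1)=p+(1-2q/n)\EE(\nu_1-\nu_2)(n),
\end{gather*}
and therefore
\begin{equation}\label{E:nu}
\EE\nu_1(n)=\frac{pn}{1+q}+\frac{2q}{1+q}\prod_{k=1}^{n-1}\Big(1-\frac qk\Big),\qquad
\EE(\nu_1-\nu_2)(n)=\frac{pn}{1+2q}+O(1).
\end{equation}
We put $e_n=m_1\EE\nu_1(n)-bn$, so that $c|m_1|n^{-q}\le|e_n|\le C|m_1|n^{-q}$.

For a complex sequence $g=(g_k)_{k\ge1}$ with at most exponential growth, let
$$P_n(g)=\EE\prod_{k\ge1}g_k^{\nu_k(n)}.$$
The step $\check X_i$ equals $\pm X_j$, where $j$ is the root of the tree containing $i$, and the sign is given by the parity of the height of $i$ in that tree. Given their sizes, the trees are independent random recursive trees \cite[Lemma 3.3]{Ber}. Thus
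\begin{equation}\label{E:cf}
\EE\e^{\iu t\check S(n)}=P_n(f(t))=\e^{-nt^2/6}P_n(g(t)).
\end{equation}

Set $a=p/q$ and $w=w(\zeta)=1-(1-\zeta)^q$. To a sequence $g$ we associate the functions, holomorphic near $0$,
\begin{equation}\label{E:h}
h(\zeta)=\sum_{k\ge1}(g_k-1)\frac{w(\zeta)^k}k,\qquad Z(\zeta)=\int_0^\zeta\e^{-ah(z)}\,\dd z.
\end{equation}

\begin{lemma}\label{L:formula}
For every $n\ge1$, integrating over a small circle around $0$,
$$P_n(g)=\frac1{2\pi\iu}\oint\left(\frac1{1-\zeta}+\frac{nh(\zeta)\e^{-ah(\zeta)}}{qZ(\zeta)}\right)\frac{\dd\zeta}{Z(\zeta)^n}.$$
\end{lemma}

\begin{proof}
Write $P_n=P_n(g)=\sum_kg_kP_{n,k}$, where $P_{n,k}$ is the expectation of the product of the weights of the trees not containing $1$, on the event that the tree containing $1$ has size $k$. Cut the edge $(1,2)$ in $\TT_n$. The size $l$ of the part containing $2$ is uniform on $\{1,\ldots,n-1\}$, and given $l$, the two parts are independent random recursive trees \cite{MM}. According as $\varepsilon_2=1$ or $0$, their root clusters stay apart or merge. So
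$$(n-1)P_{n,k}=\sum_{l=1}^{n-1}\Big(pP_{n-l,k}P_l+q\sum_{j=1}^{k-1}P_{n-l,k-j}P_{l,j}\Big).$$
For $G(z)=\sum P_nz^{n-1}$ and $\Pi(z,x)=\sum P_{n,k}z^{n-1}x^{k-1}$, this reads
$$\partial_z\Pi=pG\Pi+qx\Pi^2,\qquad\Pi(0,x)=1.$$
The solution is $\Pi=I/(1-xy)$, where $I(z)=\exp(p\int_0^zG)$ and $y(z)=q\int_0^zI$. With $\Lambda(y)=\sum g_ky^k/k$, we get
$$G=I\Lambda'(y)=q^{-1}(\Lambda\circ y)'.$$
Integrating gives $I=\e^{a\Lambda(y)}$, that is $y'=q\e^{a\Lambda(y)}$.

Now write $y(z)=w(\zeta(z))$, with $\zeta(0)=0$. As $\Lambda(w(\zeta))=-q\log(1-\zeta)+h(\zeta)$ and $aq=p$, the equation becomes $\zeta'=\e^{ah(\zeta)}$. Hence $z=Z(\zeta)$ and
$$G(z)\,\dd z=\Big(\frac1{1-\zeta}+\frac{h'(\zeta)}q\Big)\dd\zeta.$$
Insert this in Cauchy's formula $2\pi\iu P_n=\oint G(z)z^{-n}\dd z$, and integrate the term containing $h'$ by parts.
\end{proof}

Fix $r\in(1,2)$ with $(1+r)^q<R$. For $n\ge2$, let $\zeta_n=1-1/n$ and
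$$K_n=\{\zeta:|\zeta|\le r,\ \re\zeta-\zeta_n\le|\operatorname{Im}\zeta|\}.$$
This is a disk with a right-angled notch at $\zeta_n$. It is star-shaped with respect to both $0$ and $\zeta_n$, and on it
\begin{equation}\label{E:K}
|\arg(1-\zeta)|\le3\pi/4,\qquad|1-\zeta|\ge c\,(1/n+|\zeta-\zeta_n|).
\end{equation}
Let $\mathcal H_n$ be the space of functions holomorphic near $K_n$ and vanishing at $0$. We write
$$\|h\|=\sup_{K_n}|h|,\qquad\av h=\frac1{\zeta_n}\int_0^{\zeta_n}h(\zeta)\,\dd\zeta.$$
Since $w'(0)\ne0$, each $h\in\mathcal H_n$ arises through \eqref{E:h} from a unique sequence $g$. We may thus set
$$P_n[h]=P_n(g),\qquad L_n[h]=\sum_{k\geq 1}(g_k-1)\EE\nu_k(n).$$
Note that $L_n$ is linear. The next lemma is the key estimate.

\begin{lemma}\label{L:key}
For all $n\ge2$ and $h\in\mathcal H_n$,
\begin{equation}\label{E:lin}
L_n[h]=na\av h+O(\|h\|).
\end{equation}
Further, there is $c_0>0$, depending only on $p$, such that if $\|h\|\le c_0$, then
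\begin{equation}\label{E:key}
P_n[h]=\exp\left(L_n[h]-n\log\av{\e^{-a(h-\av h)}}+O(\|h\|^2)\right).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|h\|\le c_1$, with $c_1$ small, and put $A=\av{\e^{-ah}}=1+O(\|h\|)$. The function $Z(\zeta)-A\zeta$ vanishes at $0$ and at $\zeta_n$, and its derivative is $O(\|h\|)$ on $K_n$. Writing $x=|\zeta-\zeta_n|$, we obtain
$$|Z(\zeta)-A\zeta|\le C\|h\|\min(|\zeta|,x)\qquad\text{on }K_n.$$
So $0$ is the only zero of $Z$ in $K_n$, and the contour in Lemma \ref{L:formula} can be moved to $\partial K_n$.

This boundary consists of two segments, on which $\re\zeta=\zeta_n+x/\sqrt2$, and of an arc, on which $|\zeta|=r$ and $r-1\le x\le3$. On both, $|\zeta|\ge\zeta_n(1+cx)$, whence $|\zeta|^{-n}\le C\e^{-cnx}$. Also $Z(\zeta)/(A\zeta)=1+O(\|h\|x)$. If $c_1$ is small enough, it follows that on $\partial K_n$
$$|A^nZ^{-n}|\le C\e^{-cnx},\qquad|A^nZ^{-n}-\zeta^{-n}|\le C\|h\|\,nx\,\e^{-cnx}.$$
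Recall from \eqref{E:K} that $|1-\zeta|\ge cx$. Since $\oint\zeta^{-n}(1-\zeta)^{-1}\dd\zeta=2\pi\iu$, we get
$$|A^nP_n[h]-1|\le C\|h\|\int_{\partial K_n}n\e^{-cnx}|\dd\zeta|\le C\|h\|.$$

Now let $\|h\|=1$. Decreasing $c_1$ if needed, we see that
$$E(z)=\log\left(\av{\e^{-azh}}^nP_n[zh]\right)$$
is holomorphic and bounded by $C$ for $|z|<c_1$, with $E(0)=0$. The function $zh$ corresponds to the weights $1+z(g_k-1)$, so $E'(0)=L_n[h]-na\av h$. Cauchy's estimates give $E'(0)=O(1)$, which is \eqref{E:lin}. They also give $E(z)=zE'(0)+O(|z|^2)$ for $|z|\le c_1/2$, which is \eqref{E:key} for the function $zh$.
\end{proof}

At high frequencies it suffices to look at the trees of size $3$. Related uses of the forest appear in \cite{PQ,MT}.

\begin{corollary}\label{C:high}
For all $n\ge2$ and $t\in\RR$,
$$|\EE\e^{\iu t\check S(n)}|\le C\exp\big(-cn(1-|\EE\cos tX|)\big).$$
\end{corollary}

\begin{proof}
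Since $|f_k|\le1$ and $f_3(t)=\EE\cos tX$, it is enough by \eqref{E:cf} to show that $\EE(1-x)^{\nu_3(n)}\le C\e^{-cnx}$ for $x\in[0,1]$. By monotonicity we may take $x$ small. Apply Lemma \ref{L:key} to $h=-xw^3/3$. The logarithm in \eqref{E:key} is nonnegative by Jensen's inequality, and $L_n[h]\le-cnx+C$ because $\av{w^3}\ge c$.
\end{proof}

\section{Proofs of the main results}

Let $\chi_n$ be the characteristic function of $(\check S(n)-bn)/\sqrt n$, and put
$$\eta_n=\delta_n+\frac{1+|m_{3,n}|}{\sqrt n},\qquad u_n=\eta_n^{-p/8}.$$
We have $c\le\sigma^2\le1$ and
\begin{equation}\label{E:eta}
c\rho_n\le\eta_n\le C(\rho_n+n^{-1/2}),\qquad\eta_n^2\ge1/n.
\end{equation}
Bounding $n^{-p}j^{-q}$ from below by $1/n$, or keeping only the term $j=1$, gives
\begin{equation}\label{E:deltalow}
\delta_n\ge1/n+n\EE\psi(Y/n),\qquad\delta_n\ge\EE\psi(n^{-p}Y).
\end{equation}
Finally, $\delta_n\le1/n+p^{-1}\EE\min(Y,n^{-p}Y^2)$ and $|m_{3,n}|/\sqrt n\le\EE\min(X^2,|X|^3/\sqrt n)$. So for fixed $\mu$, both $\eta_n$ and $\rho_n$ tend to $0$.

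\subsection{The characteristic function}

\begin{lemma}\label{L:exp}
There is $\eta_*\in(0,1)$, depending only on $p$, such that if $\eta_n\le\eta_*$, then for $|u|\le u_n$,
$$\chi_n(u)=\e^{-\sigma^2u^2/2}\left(1+\Theta_n(u)+\iu\,\frac{e_nu-\kappa_nu^3/6}{\sqrt n}+O\big((u^2+u^8)\eta_n^2\big)\right).$$
Here $\Theta_n$ is a function with $|\Theta_n(u)|\le C(u^2+u^4)\delta_n$, and
$$\re\Theta_n(u)\ge cu^4\delta_n-C/n\qquad\text{for }|u|\le u_*.$$
\end{lemma}

\begin{proof}
Put $t=u/\sqrt n$. Note that $n\ge\eta_*^{-2}$ and $u_n\le n^{p/16}$. On $K_n$ we have $d=|1-\zeta|^q\ge cn^{-q}$, so
\begin{equation}\label{E:small}
t^2/d\le Cn^{-7p/8}.
\end{equation}
For $\eta_*$ small, $w$ therefore maps $K_n$ into $W_t$. Thus $h=H_t\circ w$ belongs to $\mathcal H_n$, and by \eqref{E:cf},
\begin{equation}\label{E:chi}
\chi_n(u)=\e^{-\iu tbn-u^2/6}P_n[h].
\end{equation}

\emph{Step 1: decomposition of $h$.} Expand $\e^{\iu tX}$ to order three on $\{|X|\le\sqrt n\}$ and to order two elsewhere. The error is at most $(u^2+u^4)\psi(X^2/n)$, and $\EE\psi(X^2/n)\le4\delta_n/n$ by \eqref{E:deltalow}. Hence
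$$g_1(t)-1=\alpha+O\big((u^2+u^4)\delta_n/n\big),\qquad\alpha=\iu tm_1-\frac{t^2}3+\frac{\iu t^3}6(m_1-m_{3,n}).$$
Write $h=h_1+h_2$, with $h_1=\alpha w+t^2w^2/6$. By Lemma \ref{L:H},
$$|h_2|\le C(u^2+u^4)\left(\frac{\delta_n}n+\frac1{n^2d}+\EE\psi\Big(\frac Y{nd}\Big)\right).$$
On $K_n$, the bracket is $O(\delta_n)$ by \eqref{E:deltalow}. Moreover $\av{1/d}\le C$, and by monotonicity
$$n\int_0^{\zeta_n}\psi\Big(\frac Y{n(1-\zeta)^q}\Big)\dd\zeta\le\sum_{j=1}^n\psi\Big(\frac Y{n^pj^q}\Big).$$
Therefore
\begin{equation}\label{E:h2}
\|h_2\|+n\av{|h_2|}\le C(u^2+u^4)\delta_n.
\end{equation}
We define $\Theta_n(u)=L_n[h_2]$. Its upper bound follows from \eqref{E:lin} and \eqref{E:h2}.

\emph{Step 2: the expansion.} Write $\mathcal E$ for any quantity that is $O((u^2+u^8)\eta_n^2)$; this includes $t^2$ and $nt^4$. With $\omega=1-w$, we have
$$h=\iu tm_1(1-\omega)+\frac{t^2}6(\omega^2-1)+h_3,\qquad\|h_3\|+n\av{|h_3|}\le C(u^2+u^4)\eta_n.$$
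In particular $\|h\|\le C(|u|+u^4)\eta_n\le C\eta_n^{1/2}$. So \eqref{E:key} applies, and its error term is $\mathcal E$. By \eqref{E:nu},
\begin{align}
L_n[h_1]&=\alpha\,\EE\nu_1(n)+\frac{t^2}3\EE\nu_2(n)\nonumber\\
&=\iu t(bn+e_n)-\frac{pu^2}{3(1+2q)}+\frac{\iu u^3}{6\sqrt n}\Big(b-\frac{p\,m_{3,n}}{1+q}\Big)+\mathcal E.\label{E:L1}
\end{align}
Next, with $\bar h=h-\av h$,
$$-n\log\av{\e^{-a\bar h}}=-\frac{na^2}2\av{\bar h^2}+\frac{na^3}6\av{\bar h^3}+O\big(n\av{|h|^4}\big).$$
The terms involving $h_3$ contribute $O(n\av{|h_3|}(|t|+\|h_3\|))=\mathcal E$. Those of degree at least $4$ in $t$ also contribute $\mathcal E$. In the remaining terms we may average over $[0,1]$ instead of $[0,\zeta_n]$, at a cost $O(t^2)$. Then $\omega$ becomes a random variable with moments $\EE\omega^k=1/(1+kq)$, so
\begin{gather*}
\operatorname{Var}\omega=\frac{q^2}{(1+q)^2(1+2q)},\qquad
\operatorname{Cov}(\omega,\omega^2)=\frac{2q^2}{(1+q)(1+2q)(1+3q)},\\
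\EE(\omega-\EE\omega)^3=\frac{-2pq^3}{(1+q)^3(1+2q)(1+3q)}.
\end{gather*}
This yields
\begin{align}
-n\log\av{\e^{-a\bar h}}
&=\frac{u^2a^2m_1^2}2\operatorname{Var}\omega\nonumber\\
&\quad+\frac{\iu u^3}{6\sqrt n}\big(a^2m_1\operatorname{Cov}(\omega,\omega^2)+a^3m_1^3\,\EE(\omega-\EE\omega)^3\big)+\mathcal E\nonumber\\
&=\frac{b^2u^2}{2(1+2q)}+\frac{\iu u^3}{6\sqrt n}\,\frac{2pb\sigma^2}{1+3q}+\mathcal E.\label{E:NL}
\end{align}
Combining \eqref{E:key}, \eqref{E:chi}, \eqref{E:L1} and \eqref{E:NL}, we find
$$\chi_n(u)=\exp\left(-\frac{\sigma^2u^2}2+\Theta_n(u)+\iu\,\frac{e_nu-\kappa_nu^3/6}{\sqrt n}+\mathcal E\right).$$
The terms after the first are $O((|u|+u^4)\eta_n)=O(1)$, and the expansion follows.

\emph{Step 3: the lower bound.} Since $\Theta_n(u)=L_n[h]-L_n[h_1]$,
$$\re\Theta_n(u)=\sum_{k=1}^n\EE\nu_k(n)\Big(\re g_k(t)-1+\frac{t^2}3\mathbf 1_{k=1}-\frac{t^2}3\mathbf 1_{k=2}\Big).$$
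The term $k=2$ is nonnegative, as $g_2(t)=\e^{t^2/3}$. For $|u|\le u_*$, Lemma \ref{L:pos} applies to all the others, and gives
$$\re\Theta_n(u)\ge c\sum_{k\ne2}\EE\nu_k(n)\,\EE\psi(kt^2Y)-C/n.$$
After decreasing $c$ we may include $k=2$ in this sum, because $\EE\nu_2(n)\le n\le C\EE\nu_1(n)$.

Each $j\le n$ is the root of a tree with probability at least $p$. Given this, the mean size of that tree at time $n$ is $\prod_{i=j}^{n-1}(1+q/i)\ge(n/j)^q$. The function $x^2/(1+x)$ is convex, increasing, and lies between $\psi/2$ and $\psi$. By Jensen's inequality,
$$\sum_k\EE\nu_k(n)\,\psi(ky)\ge\frac p2\sum_{j=1}^n\psi\big(y(n/j)^q\big)\qquad\text{for }y\ge0.$$
Take $y=t^2Y$ and use $\psi(u^2x)\ge u^4\psi(x)$ to conclude.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

Choose $t_0\in(0,1]$, depending on $\mu$, such that $1-|\EE\cos tX|\ge t^2/4$ for $|t|\le t_0$. Corollary \ref{C:high} then gives a constant $c_2>0$, depending only on $p$, such that for $T\ge t_0$,
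\begin{equation}\label{E:tail}
\int_{u_n\le u\le T\sqrt n}|\chi_n(u)|\frac{\dd u}u\le C\e^{-cu_n^2}+C\log(T/t_0)\,\e^{-c_2n\vartheta(T)}
\end{equation}
whenever $\eta_n\le\eta_*$, where $\vartheta(T)=\inf_{t_0\le t\le T}(1-|\EE\cos tX|)$. Note that $\e^{-cu_n^2}\le C\eta_n^2$. Set
$$r_n=\inf_{T\ge t_0}\left(\frac1{T\sqrt n}+\log(T/t_0)\,\e^{-c_2n\vartheta(T)}\right).$$

\begin{lemma}\label{L:two}
If $\eta_n\le\eta_*$, then $c\rho_n-C\eta_n^2\le D_n\le C(\rho_n+\eta_n^2+r_n)$.
\end{lemma}

\begin{proof}
Esseen's smoothing inequality \cite[Chapter V]{Petrov} gives, for every $T>0$,
$$D_n\le C\int_0^{T\sqrt n}\big|\chi_n(u)-\e^{-\sigma^2u^2/2}\big|\frac{\dd u}u+\frac C{T\sqrt n}.$$
The upper bound follows from Lemma \ref{L:exp} for $u\le u_n$ and from \eqref{E:tail} for $u>u_n$.

For the lower bound, take a real smooth function $\varphi$ with compact support in $(0,u_*)$, and let $k(x)=\int\varphi(u)\e^{\sigma^2u^2/2+\iu\sigma ux}\dd u$. This is a Schwartz function, and $\int|k'|\le C_\varphi$ uniformly in $\sigma\le1$. Hence
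$$\left|\int\varphi(u)\big(\e^{\sigma^2u^2/2}\chi_n(u)-1\big)\dd u\right|=\left|\int k\,\dd(F_n-\Phi)\right|\le C_\varphi D_n.$$
By Lemma \ref{L:exp}, this means that
$$\left|\int\varphi(u)\Big(\Theta_n(u)+\iu\,\frac{e_nu-\kappa_nu^3/6}{\sqrt n}\Big)\dd u\right|\le C_\varphi(D_n+\eta_n^2).$$
Fix a nonzero $\varphi\ge0$ and take real parts. As $1/n\le\eta_n^2$, we get $\delta_n\le C(D_n+\eta_n^2)$. Then take imaginary parts, once with $\varphi$ orthogonal to $u^3$ but not to $u$, and once the other way round. We get
$$(|e_n|+|\kappa_n|)/\sqrt n\le C(D_n+\eta_n^2+\delta_n).$$
Since $|e_n|/\sqrt n\ge c|m_1|n^{p-3/2}$, the two bounds give $\rho_n\le C(D_n+\eta_n^2)$.
\end{proof}

Now fix $\mu$. By \eqref{E:eta}, $\eta_n^2\le C(\rho_n^2+1/n)$, while $1/n\le\rho_n\to0$. So for large $n$,
$$\rho_n\le C(D_n+1/n)\qquad\text{and}\qquad D_n\le C(\rho_n+r_n).$$
Taking $T=t_0$ shows that $r_n\le1/(t_0\sqrt n)$. If $|\EE\cos tX|=1$, then $tX\in\pi\ZZ$ a.s. Hence for non-arithmetic $\mu$ we have $\vartheta(T)>0$ for every $T$, and $r_n=o(n^{-1/2})$. Under Cram\'er's condition $\inf_T\vartheta(T)>0$, and the choice $T=\sqrt n$ gives $r_n\le2/n$ for large $n$.

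Finally, if $\mu$ is carried by $x_0\ZZ$, then so is the law of $\check S(n)$. Then $F_n$ is constant on an interval of length $x_0/(\sigma\sqrt n)$ containing $0$, and therefore $\liminf\sqrt nD_n>0$. This proves all the assertions. \qed

\subsection{Proof of Proposition \ref{P}}

We first check that
\begin{equation}\label{E:32}
\sum_{j=1}^n\psi\Big(\frac y{n^pj^q}\Big)\le Cy^{3/2}n^{-\gamma}\qquad\text{for }y\ge0.
\end{equation}
For $p\ne1/3$, this follows from $\psi(x)\le x^{3/2}$. For $p=1/3$, use instead
$$\sum_{j\ge1}\psi(xj^{-2/3})\le\int_0^\infty\psi(xz^{-2/3})\,\dd z=6x^{3/2}.$$
Since $\EE|X|^3\ge1$ and $\EE Y^{3/2}\le2\EE|X|^3$, we deduce that $\eta_n\le C\EE(|X|^3)n^{-\gamma}$. By Taylor's formula we may take $t_0=1/\EE|X|^3$, so $r_n\le\EE(|X|^3)/\sqrt n$. The upper bound now follows from Lemma \ref{L:two} when $\eta_n\le\eta_*$, and from $D_n\le1$ otherwise.

For $p\ge1/3$, the converse is given by the Rademacher law. For $p<1/3$, let $|X|$ equal $n^{p/2}$ with probability $n^{-3p/2}$, and otherwise the constant in $[0,1]$ that makes $m_2=1$. Then $\EE|X|^3\le2$, and \eqref{E:deltalow} gives $\rho_n\ge n^{-3p/2}\psi(1-n^{-p})$. As $\eta_n^2=O(n^{-3p})$, Lemma \ref{L:two} yields $D_n\ge cn^{-3p/2}$ for large $n$. \qed

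\subsection{Proof of Corollary \ref{C}}

Here constants may depend on $\mu$. By Theorem \ref{T}, $D_n=O(n^{-1/2})$ if and only if
$$(\mathrm a)\quad\delta_n=O(n^{-1/2})\qquad\text{and}\qquad(\mathrm b)\quad m_{3,n}=O(1).$$
By \eqref{E:deltalow}, (a) implies $\PP(Y\ge n)=O(n^{-3/2})$, that is, $x^3\PP(|X|>x)$ is bounded. Under (a), condition (b) is thus equivalent to the boundedness of $\EE(X^3;|X|\le x)$. The latter is automatic under the conditions in (i)--(iii). So it remains to characterize (a). We shall use that if $\PP(Y>y)=O(y^{-\beta})$ with $1<\beta<2$, then $\EE\psi(xY)=O(x^\beta)$, and consequently
\begin{equation}\label{E:beta}
\delta_n=O\Big(\frac1n+n^{-p\beta}\sum_{j\le n}j^{-q\beta}\Big).
\end{equation}

(i) and (ii). By \eqref{E:deltalow}, $n^{2p}\delta_n\ge\EE\min(Y^2,n^pY)$, which tends to $\EE Y^2$. Conversely, $\delta_n\le1/n+Cn^{-2p}\EE Y^2$ for $p<1/2$. So (a) is equivalent to $Y=0$ a.s. when $p<1/4$, and to $\EE Y^2<\infty$ when $p=1/4$.

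(iii). Necessity follows from $\delta_n\ge\PP(Y\ge n^p)$. Sufficiency is \eqref{E:beta} with $\beta=1/(2p)$, for which $q\beta>1$.

(v). Necessity was shown above. Sufficiency is \eqref{E:beta} with $\beta=3/2$, for which $q\beta<1$.

(iv). Let $\Sigma(y)$ be the sum in \eqref{E:32} for $p=1/3$. It is $O(\min(y^2n^{-2/3},y^{3/2}n^{-1/2},y))$. When $n^{1/3}<y\le n$, its first $\lfloor y^{3/2}n^{-1/2}\rfloor$ terms are at least $1$, so $\Sigma(y)\ge y^{3/2}n^{-1/2}/2$. With $I_n=\EE(Y^{3/2};n^{1/3}<Y\le n)$, we get
$$\tfrac12I_n\le\sqrt n\,\delta_n\le C\Big(1+I_n+n^{-1/6}\EE(Y^2;Y\le n^{1/3})+\sqrt n\,\EE(Y;Y>n)\Big).$$
If $I_n$ is bounded, a dyadic decomposition shows that $\PP(Y>y)=O(y^{-3/2})$, and then the last two terms are bounded. So (a) holds if and only if $I_n$ is bounded. This is equivalent to the boundedness of $\EE(|X|^3;x<|X|\le x^3)$, since for large $n$ and $x$ each range of either family is covered by three ranges of the other. \qed

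\section{An Edgeworth expansion}

When $m_4<\infty$, the function $\Theta_n$ can be evaluated, and we obtain the shape of the error as well as its size. In this section, constants may depend on $\mu$. Let $\kappa=\lim\kappa_n$ and $Q_n=\sum_kk^2\EE\nu_k(n)$. The dynamics of the forest give $Q_1=1$ and $Q_{n+1}=(1+2q/n)Q_n+1$, from which (see also \cite{Hu})
$$Q_n\sim\begin{cases}n^{2-2p}/\big((1-2p)\Gamma(2-2p)\big)&\text{for }p<1/2,\\ n\log n&\text{for }p=1/2,\\ n/(2p-1)&\text{for }p>1/2.\end{cases}$$
In all cases $Q_n\asymp\sum_{j\le n}(n/j)^{2q}$. Define
$$\Phi_n(x)=\Phi(x)-\Phi'(x)\left(\frac{e_n}{\sigma\sqrt n}+\frac{\kappa\,(x^2-1)}{6\sigma^3\sqrt n}+\frac{(m_4-1)Q_n}{72\sigma^4n^2}(x^3-3x)\right).$$

\begin{theorem}\label{T:edge}
Assume $m_4<\infty$. Then
$$\sup_x|F_n(x)-\Phi_n(x)|=o(Q_n/n^2)+\begin{cases}O(n^{-1/2})&\text{in general,}\\ o(n^{-1/2})&\text{if $\mu$ is not arithmetic,}\\ O(1/n)&\text{under Cram\'er's condition.}\end{cases}$$
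In particular, for $p<1/4$,
$$\lim_{n\to\infty}n^{2p}D_n=\frac{m_4-1}{72\,\sigma^4(1-2p)\Gamma(2-2p)}\max_{x\in\RR}\big|(x^3-3x)\Phi'(x)\big|.$$
\end{theorem}

\begin{proof}
Now $\delta_n=O(Q_n/n^2)$ and $m_3-m_{3,n}=O(n^{-1/2})$. Hence $\eta_n^2=o(Q_n/n^2)+O(1/n)$ and $\kappa_n-\kappa=O(n^{-1/2})$.

Return to the proof of Lemma \ref{L:H}, where now $\epsilon=O(t^4)$, and expand one step further:
$$J(1+\xi)-J(1)=\xi J'(1)+\frac{\xi^2w^2}{2(1-w)^2}+O\left(\frac{\xi^2}{d^2}\min\Big(1,\frac{|\xi|}d\Big)\right).$$
By \eqref{E:xi}, $s'(0)=-1/6$ and dominated convergence, $t^{-4}\EE\xi^2\to(m_4-1)/36$ as $t\to0$. In the same way, the remainder has expectation $o(t^4/d^2)$ as $t^2/d\to0$. By \eqref{E:small}, this applies uniformly for $\zeta\in K_n$ and $|u|\le u_n$. Also $w^2/(1-w)^2=w/(1-w)^2+O(1/d)$. In the notation of the proof of Lemma \ref{L:exp}, we have $g_1(t)-1-\alpha=O((|u|^3+u^4)/n^2)$, and therefore
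$$h_2=\frac{(m_4-1)t^4}{72}\,\frac w{(1-w)^2}+O\Big(\frac{|u|^3+u^4}{n^2d}\Big)+o\Big(\frac{t^4}{d^2}\Big).$$
Since $w/(1-w)^2=\sum k^2w^k/k$, we have $L_n[w/(1-w)^2]=Q_n$. The remainder is controlled by \eqref{E:lin}, because $n\av{d^{-1}}+\|d^{-1}\|=O(n)$ and $n\av{d^{-2}}+\|d^{-2}\|=O(Q_n)$. Thus, uniformly for $|u|\le u_n$,
$$\Theta_n(u)=\frac{(m_4-1)Q_n}{72n^2}u^4+(|u|^3+u^4)\big(o(Q_n/n^2)+O(1/n)\big).$$
The Fourier--Stieltjes transform of $\Phi_n(\cdot/\sigma)$ is
$$\e^{-\sigma^2u^2/2}\left(1+\iu\,\frac{e_nu-\kappa u^3/6}{\sqrt n}+\frac{(m_4-1)Q_n}{72n^2}u^4\right),$$
and $\Phi_n'$ is bounded uniformly in $n$ and $x$. Esseen's inequality, Lemma \ref{L:exp} and \eqref{E:tail} now give
$$\sup_x|F_n(x)-\Phi_n(x)|=o(Q_n/n^2)+O(1/n+r_n),$$
and $r_n$ was estimated in the proof of Theorem \ref{T}. For $p<1/4$, all the terms of order $n^{-1/2}$ are negligible compared with $Q_n/n^2\asymp n^{-2p}$, which gives the last assertion.
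\end{proof}

\end{document}
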